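# Fate of the angulon in a large two-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a quantum rotor in a harmonically trapped two-dimensional Bose gas that grows at fixed central density. Numerical solutions of the Gross-Pitaevskii equation in the co-rotating frame have suggested that collective modes replace the angulon above an angular momentum $\hbar\omega/B_{\rm eff}$, which vanishes in the thermodynamic limit. We prove, for any strength of the rotor-boson interaction, that this equation behaves differently. Its rotational gap stays open, and its limiting spectrum has a nonzero critical angular momentum, for which we give a non-perturbative formula. Above this value, the rotor carries exactly $\hbar/2$. We then prove that the gap does close in the exact many-body problem. There, the lowest excitation energy at angular momentum $L$ is at most a constant times $\hbar\omega|L|$, while the effective rotational constant stays bounded away from zero.

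## 1 Introduction

A molecule in superfluid helium keeps a rotor-like spectrum, $B_{\rm eff}L^2$ for planar motion, with a rotational constant reduced by the medium [1,2]. Angulon theory explains this reduction through a cloud of excitations that follows the molecule [3,4]. The medium can, however, also carry angular momentum on its own. One must therefore ask for which system sizes and angular momenta the dressed rotor is the state of lowest energy.

Suchorowski, Badamshina, Lemeshko, Tomza and Volosniev [5] addressed this question for a two-dimensional (2D) gas in a trap of frequency $\omega$. They derived a Gross-Pitaevskii equation (GPE) in the frame of the rotor, calculated $B_{\rm eff}$ at weak coupling, and solved the GPE numerically. Assuming that the gas can absorb angular momentum $L$ at a cost $\hbar\omega L$, they estimated $L_{\rm crit}\simeq\hbar\omega/B_{\rm eff}$. They concluded that the angulon is only metastable in the thermodynamic limit, and left the analysis of that regime open. Later studies considered variational angulon states [6], the dynamics of angular momentum transfer [7], and driven rotors [8]. To our knowledge, the large-cloud limit of Ref. [5] has not been determined, either for the GPE or for the underlying Hamiltonian.

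Here we treat both problems without an expansion in the rotor-boson coupling.

(i) We find the thermodynamic limit of the GPE spectrum for every $L$. It contradicts the estimate $\hbar\omega/B_{\rm eff}$. In the regime described by the analytical solution of Ref. [5], the limiting value is $L_{\rm crit}\simeq B/(2B_{\rm eff})$, where $B$ is the bare rotational constant.

(ii) We prove that the exact ground state nevertheless departs from the angulon law, at an angular momentum at most of order $\hbar\omega/B_{\rm eff}$.

The departure proposed in Ref. [5] is thus real, but in the thermodynamic limit it cannot be obtained from the GPE.

Section 2 defines the model. Sections 3 and 4 present the mean-field and the exact results, and Section 5 lists conclusions and open questions. The proofs are given in five appendices.

## 2 Theoretical model and methods

### 2.1 Hamiltonian

We set $\hbar=m_b=1$. A rotor with orientation $\theta$ and $N$ bosons at positions $\mathbf x_j=(r_j,\varphi_j)$ are described by

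$$
H=-B\partial_\theta^2+H_{\rm bos}+\alpha\sum_jW(r_j,\varphi_j-\theta),\qquad
H_{\rm bos}=\sum_j\Big[-\tfrac12\nabla_j^2+V(\mathbf x_j)\Big]+\sum_{i<j}v(\mathbf x_i-\mathbf x_j),
\tag{1}
$$

where $B>0$ and $V=\omega^2r^2/2$. The real function $W$ is smooth, decays rapidly with all its derivatives, and is not rotationally symmetric. It may have an isotropic part, and $\alpha\neq0$ is arbitrary. The choice of Ref. [5] is $W=R(r)\cos\varphi$ with $R=(r/r_0)e^{-r^2/r_0^2}$.

In the mean-field theory we take $v=g\delta$ with $g>0$, as in Ref. [5]. The exact problem needs a regular interaction. There, $v\ge0$ is any radial function that is smooth and rapidly decaying in the same sense, with $v(0)>0$ and $\int v=g$.

The thermodynamic limit is

$$
N\to\infty,\qquad \omega^2N=\pi gn^2\ \text{ fixed}.
\tag{2}
$$

The Thomas-Fermi density is then $\rho_{\rm TF}=n(1-r^2/R_{\rm TF}^2)_+$, with $\mu=gn$ and $R_{\rm TF}=\sqrt{2\mu}/\omega$.

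### 2.2 Gross-Pitaevskii energy in the co-rotating frame

At total angular momentum $L$, the Hamiltonian in the frame of the rotor is

$$
H_L=B(L-\hat A)^2+H_{\rm bos}+\alpha\sum_jW(r_j,\varphi_j),\qquad \hat A=-i\sum_j\partial_{\varphi_j}.
\tag{3}
$$

We denote its lowest eigenvalue by $E(L)$ and write $\Delta E_L=E(L)-E(0)$, an even function of $L$. Physical values of $L$ are integers, but Eq. (3) makes sense for real $L$. Following Ref. [5], we define $B_{\rm eff}=\lim_{L\to0}\Delta E_L/L^2$.

The mean-field approximation puts all bosons in one orbital $u/\sqrt N$, with $\int|u|^2=N$. Its energy is

$$
\mathcal E_L[u]=\int\Big[\tfrac12|\nabla u|^2+B|\partial_\varphi u|^2+(V+\alpha W)|u|^2+\tfrac{g_N}{2}|u|^4\Big]+B(L-A)^2-\frac{BA^2}{N},
\tag{4}
$$

where $g_N=g(1-1/N)$ and $A={\rm Im}\int\bar u\,\partial_\varphi u$. The bath carries the angular momentum $A$, and the rotor carries $J=L-A$. The Euler-Lagrange equation of (4) is the GPE of Ref. [5]. We call the minimizers GPE ground states, and put $\Delta E_L^{\rm MF}=\min\mathcal E_L-\min\mathcal E_0$.

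## 3 Mean-field angulon in the thermodynamic limit

### 3.1 Limiting spectrum

Near the rotor, a large cloud looks like an infinite medium with order parameter $\sqrt n\,w$. Its energy and angular momentum are $nG[w]$ and $n\lambda[w]$, where

$$
G[w]=\int\Big[\tfrac12|\nabla w|^2+B|\partial_\varphi w|^2+\alpha W|w|^2+\tfrac\mu2(1-|w|^2)^2\Big],\qquad
\lambda[w]=\sum_m m\|w_m\|^2 .
\tag{5}
$$

Here $w_m$ is the component of $w$ proportional to $e^{im\varphi}$, and $\|\cdot\|$ is the $L^2$ norm. We admit every $w$ for which $\nabla w$, $\partial_\varphi w$ and $1-|w|^2$ are square integrable. In particular, $w$ may have zeros. Let $G_0=\inf G$.

**Result 1.** *For every real $L$, the energy $\Delta E_L^{\rm MF}$ converges in the limit (2) to*

$$
\Delta(L)=\min_{J+n\lambda[w]+a=L}\Big\{n\big(G[w]-G_0\big)+BJ^2+B|a|\Big\}.
\tag{6}
$$

*Every sequence of GPE ground states has a subsequence along which $u/\sqrt n\to w$ locally and $L-A\to J$, where $(w,J,a)$ is a minimizer of (6). Moreover, $|J|\le1/2$, and $\Delta(L)>0$ for $L\ne0$.*

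The proof is in Apps. A and B. Equation (6) divides $L$ among the rotor, its dressing cloud, and a part $a$ that escapes to infinity. An angulon is a minimizer with $a=0$. The essential point is the price of the escaping part. It is $B$ per unit of angular momentum, however soft the trap modes become.

### 3.2 Critical angular momentum

The angular velocity of the rotor is $2BJ$, so angular momentum can escape only when this velocity reaches $B$. We therefore consider $K=G-B\lambda$, the energy of the medium in a frame rotating with angular velocity $B$. At fixed $\mu$, this functional does not depend on $n$.

**Result 2.** *The functional $K$ attains its minimum $K_0$. Among its minimizers, $\lambda$ attains a least value $\lambda_*$, and $0<\lambda_*<\infty$. Define*

$$
L_{\rm crit}=\tfrac12+n\lambda_* .
\tag{7}
$$

*(a) For $L\ge L_{\rm crit}$,*

$$
\Delta(L)=B\big(L-\tfrac14\big)-n(G_0-K_0),\qquad J=\tfrac12 .
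\tag{8}
$$

*For $L<L_{\rm crit}$, the energy $\Delta(L)$ lies strictly above this straight line.*

*(b) There are constants $0<c_1\le\lambda_*\le c_2$, depending only on $\mu$, $B$ and $\alpha W$, with the following property. Every minimizer of (6) has $a=0$ if $0\le L<\frac12+c_1n$, and has $a\ge L-\frac12-c_2n$ if $L\geq L_{\rm crit}$.*

The proof is in App. B. By part (b), for any given $L$ and $\mu$, the angulon remains the GPE ground state in the thermodynamic limit once the gas is dense enough.

### 3.3 Explicit solution for a dense gas

The spectrum can be found in closed form when the relative deformation of the condensate is small. Take $W=R(r)\cos\varphi$ and let $n\to\infty$ with $\mu$, $B$ and $n\alpha^2$ fixed. The renormalization of $B$ can still be arbitrarily strong. For $|\Omega|\le B$, define

$$
P(\Omega)=\pi n\alpha^2\int_0^\infty\frac{\epsilon_k\,\tilde R(k)^2}{\epsilon_k(\epsilon_k+2\mu)-\Omega^2}\,k\,dk,\qquad \epsilon_k=\frac{k^2}{2}+B .
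\tag{9}
$$

Here $\tilde R(k)=\int_0^\infty R(r)\,{\rm J}_1(kr)\,r\,dr$, with ${\rm J}_1$ the Bessel function. For the potential of Ref. [5], $\tilde R=\frac14r_0^3k\,e^{-k^2r_0^2/4}$.

**Result 3.** *In this limit,*

$$
\Delta(L)\to\max_{|J|\le1/2}\Big[2BJL-BJ^2-P(2BJ)+P(0)\Big].
\tag{10}
$$

The proof is in App. C. The expression in brackets is concave in $J$. Its maximum solves $L=J+P'(2BJ)$ until $J$ reaches $1/2$. The limiting curve thus becomes a straight line at

$$
L_{\rm crit}=\tfrac12+P'(B).
\tag{11}
$$

For $L\to0$, Eq. (10) gives

$$
B_{\rm eff}^{\rm MF}=\frac{B}{1+2BI},\qquad I=P''(0)=16\pi n\alpha^2\int_0^\infty\frac{\tilde R(k)^2\,k\,dk}{(k^2+2B)(k^2+2B+4\mu)^2}.
\tag{12}
$$

This is the rotational constant of Ref. [5], provided that the constants $b$ and $c$ of that work are assigned according to its radial differential equations. (They are interchanged in its displayed solutions.) Equation (10) extends that result to all angular momenta.

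Since $\epsilon_k(\epsilon_k+2\mu)\ge B^2+2\mu B$, the ratio $P'(B)/(BI)$ lies between $1$ and $(1+B/2\mu)^2$. Therefore

$$
\frac{B}{2B^{\rm MF}_{\rm eff}}\le L_{\rm crit}\le\Big(1+\frac{B}{2\mu}\Big)^2\frac{B}{2B^{\rm MF}_{\rm eff}} .
\tag{13}
$$

For $B=0.125$ and $\mu\simeq12.6$, the values used in Ref. [5], the two bounds differ by one percent.

The simulations of Ref. [5] gave $L_{\rm crit}=9,7,5,5,5$ for increasing $N$, whereas $\omega/B_{\rm eff}$ gave $12,8,5,3,2$. The slower decrease is qualitatively consistent with a nonzero limit. Equation (13) should not be compared with these numbers directly, because $\omega>B$ in all five runs.

## 4 Beyond the mean-field approximation

We now return to the Hamiltonian (1), with $\omega^2N$ fixed and $N\geq2$. The symbol $C$ denotes constants that depend on $n$, $v$ and $\alpha W$, but not on $N$, $L$ or $B$. We assume neither weak interactions nor Bose-Einstein condensation.

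### 4.1 Closing of the rotational gap

Without the rotor, the center of mass separates and can carry angular momentum $L$ at the cost $\omega|L|$ [9,10]. The rotor destroys this separation. Its effect is not obviously small: both the rotor and the trap, whose total spring constant is $N\omega^2$, resist a rigid shift of the cloud at order one.

**Result 4.** *For every integer $L$,*

$$
\Delta E_L\le C\omega|L|,\qquad\text{and}\qquad \Delta E_1\le\omega\Big(1+\frac{C}{\ln N}\Big).
\tag{14}
$$

*In any lowest-energy state with angular momentum $L$, the mean angular momentum of the rotor obeys $BJ^2\le\Delta E_L$.*

The proof is in App. D. At fixed $L$, both $\Delta E_L$ and $J$ vanish in the thermodynamic limit, so the bath takes all the angular momentum.

### 4.2 Effective rotational constant

Result 4 alone does not show a departure from the angulon law, because $B_{\rm eff}$ might vanish as well. The next result, proved in App. E, excludes this.

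**Result 5.** *For every $N$ and $L$,*

$$
\frac{B}{64}\,e^{-C/B}\le B_{\rm eff}\le B,\qquad \Delta E_L\le B_{\rm eff}L^2 .
\tag{15}
$$

The lower bound is crude, but it does not depend on $N$. By Eq. (14), the energy $\Delta E_L$ falls below half of the angulon value $B_{\rm eff}L^2$ whenever $|L|>2C\omega/B_{\rm eff}$. By Eq. (15), this threshold is $O(N^{-1/2})$. In a sufficiently large cloud, the lowest state thus violates the angulon law for every integer $L\ne0$.

### 4.3 Origin of the difference

The two theories have different limits at fixed integer $L\neq0$:

| $N\to\infty$ | Co-rotating GPE | Exact Hamiltonian |
|---|---|---|
| Rotational gap | $\Delta(L)>0$ | $0$ |
| Rotor angular momentum | $1/2$ for $L\ge L_{\rm crit}$ | $0$ |

The difference comes from the kinetic energy of the rotor,

$$
B\langle(L-\hat A)^2\rangle=BJ^2+B\,{\rm Var}\,\hat A .
\tag{16}
$$

In a product state, whatever the boson-boson interaction,

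$$
{\rm Var}\,\hat A=\int|\partial_\varphi u|^2-\frac{A^2}{N}\ \ge\ |A|-\frac{A^2}{N}.
\tag{17}
$$

Such a state populates a distant collective mode with a fluctuating number of quanta. The rotor must compensate these fluctuations, which costs the energy $B|a|$ in Eq. (6). An exact state can contain a definite number of quanta and avoid this cost. Reference [5] notes that its ansatz requires the bosons to follow the rotor. Equation (6) quantifies the error made for those that do not.

## 5 Summary and Outlook

### 5.1 Summary

- The thermodynamic limit of the co-rotating GPE is given by Eq. (6) at any coupling. Its spectrum is exactly linear above the nonzero critical value (7), where $J=1/2$.
- For a dense gas, Eq. (10) gives the lowest energy at every $L$ in closed form, with $L_{\rm crit}\simeq B/(2B^{\rm MF}_{\rm eff})$ when $B\ll\mu$.
- The exact energies obey $\Delta E_L\le C\omega|L|$, while $B_{\rm eff}$ stays positive. This proves the departure from the angulon law in large clouds.

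### 5.2 Outlook

Our bounds on the exact energies are upper bounds. Hydrodynamics suggests that $\Delta E_L\simeq\omega\sqrt{|L|}$ in a large condensate, the frequency of a surface mode [11], but we have not proved a matching lower bound. Nor have we calculated the lifetime of the angulon once it ceases to be the lowest state.

Within the GPE, the rate of convergence to Eq. (6) remains open. It is also open whether, at arbitrary coupling, $a=0$ throughout the interval between $\frac12+c_1n$ and $L_{\rm crit}$. For numerical work, Sec. 4.3 suggests supplementing the product state with a definite number of collective quanta.

## A Thermodynamic limit of the Gross-Pitaevskii energy

In Apps. A–C, constants may depend on $B$. We use two elementary inequalities. Since $|m|\le m^2$ for integer $m$, every disc, annulus or exterior of a disc $\mathcal D$ centered at the origin satisfies

$$
\Big|{\rm Im}\int_{\mathcal D}\bar u\,\partial_\varphi u\Big|\le\int_{\mathcal D}|\partial_\varphi u|^2 .
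\tag{A.1}
$$

Further, let $d=\|1-|w|^2\|$. The bound $|w|\le1+|1-|w|^2|^{1/2}$ gives

$$
\big\|1-|w-f|^2\big\|\le d+2\|f\|+2d^{1/2}\|f\|_4+\|f\|_4^2 .
\tag{A.2}
$$

In 2D, the $L^4$ norm $\|f\|_4$ is controlled by the $H^1$ norm, $(\|f\|^2+\|\nabla f\|^2)^{1/2}$.

### A.1 The cloud without the rotor

Let $\eta>0$ minimize $\int[\frac12|\nabla\eta|^2+V\eta^2+\frac{g_N}2\eta^4]$ at $\|\eta\|^2=N$, and call the minimum $E^0$. By uniqueness and rearrangement, $\eta$ is radial and non-increasing. It solves

$$
H_\eta\eta=0,\qquad H_\eta=-\tfrac12\nabla^2+V+g_N\eta^2-\mu_N .
$$

We have $V+g\rho_{\rm TF}\ge\mu$, with equality on the support of $\rho_{\rm TF}$. Hence any density $\rho$ of mass $N$ satisfies

$$
\int\big(V\rho+\tfrac g2\rho^2\big)\ge E_{\rm TF}+\tfrac g2\|\rho-\rho_{\rm TF}\|^2,
$$

where $E_{\rm TF}$ is the left side at $\rho=\rho_{\rm TF}$.

As a trial density, take $\rho_{\rm TF}$ convolved with a Gaussian of width $\omega^{-1/2}$. By convexity, its kinetic energy is $O(N\omega)$ and its interaction energy is at most that of $\rho_{\rm TF}$. Its trap energy is larger by $O(N\omega)$. Replacing $g_N$ by $g$ costs $O(1)$. Therefore

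$$
E^0=E_{\rm TF}+o(N),\qquad \|\eta^2-\rho_{\rm TF}\|^2=o(N).
\tag{A.3}
$$

The identity $N\mu_N=E^0+\frac{g_N}2\int\eta^4$ now gives $\mu_N\to\mu$. Evaluating $H_\eta\eta=0$ at the maximum of $\eta$ gives $\eta^2\le\mu_N/g_N=n+o(1)$.

It follows that $\eta^2\to n$ uniformly on bounded sets. Otherwise, by monotonicity, $\eta^2$ would stay a fixed amount below $\rho_{\rm TF}$ on an area proportional to $N$, contradicting (A.3).

For $u=\eta w$ with $\|u\|^2=N$, the equation for $\eta$ yields the Lassoued-Mironescu decomposition [12]:

$$
\mathcal E_L[u]-E^0=\int\Big[\tfrac12\eta^2|\nabla w|^2+B|\partial_\varphi u|^2+\alpha W|u|^2+\tfrac{g_N}2(|u|^2-\eta^2)^2\Big]+B(L-A)^2-\frac{BA^2}N .
\tag{A.4}
$$

The first term equals $\langle u,H_\eta u\rangle$.

### A.2 Upper bound

Fix $(w,J,a)$ with $J+n\lambda[w]+a=L$. We first reduce to the case in which $w=1$ outside a disc.

The function $w-w_0$ is in $H^1$, since $\|w-w_0\|\le\|\partial_\varphi w\|$. By (A.2), $1-|w_0|^2$ is square integrable. Thus $s=|w_0|-1$ is a radial $H^1$ function, and it tends to zero at infinity. For $r>r_1$, replace $w$ by

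$$
(1+\chi s)\frac{w_0(r_1)}{|w_0(r_1)|}+\chi\,(w-w_0),
$$

where $\chi(r)$ falls linearly from 1 at $r_1$ to 0 at $r_1+1$. The changes in $G$ and $\lambda$ are bounded by tails of convergent integrals, so they vanish as $r_1\to\infty$. We absorb the change in $\lambda$ into $a$ and remove the constant phase.

Next, we place the angular momentum $a$ in a ring just outside the cloud:

$$
\zeta=R_{\rm TF}^{-1}\,z(r/R_{\rm TF})\,e^{i\,{\rm sgn}(a)\varphi},\qquad\|\zeta\|^2=|a| .
$$

Here $z$ is a fixed real smooth function supported in $(1,1+\delta)$, with $\delta<1$. Both $\|\nabla\zeta\|^2$ and $\|\zeta\|_4^4$ are $O(1/N)$. On the ring, $\rho_{\rm TF}=0$ and $V\le\mu(1+3\delta)$. By (A.3),

$$
\|\eta\zeta\|^2\le\|\eta^2-\rho_{\rm TF}\|\,\|\zeta\|_4^2=o(1),\qquad
\langle\zeta,H_\eta\zeta\rangle\le3\mu\delta|a|+o(1).
$$

Take $u=\eta w+\zeta$. For large $N$, the supports of $w-1$ and $\zeta$ are disjoint. Since $\zeta$ has zero angular mean, $\|u\|^2=N+O(1)$. Normalization multiplies $u$ by $1+O(1/N)$. This changes $|u|^2$ by $O(N^{-1/2})$ in $L^2$, and changes the right side of (A.4) by $o(1)$.

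The ring contributes $B|a|$ to the second term of (A.4), and $o(1)$ to the third and fourth terms. The remaining part of the integral tends to $nG[w]$, and $A\to n\lambda[w]+a$. Letting $N\to\infty$ and then $\delta\to0$, we obtain

$$
\limsup\,(\min\mathcal E_L-E^0)\le nG[w]+BJ^2+B|a| .
\tag{A.5}
$$

### A.3 Lower bound

We keep track of the angular momentum lost at infinity, in the spirit of concentration-compactness [13]. Let $u_N$ be GPE ground states. Since $\eta$ is uniformly bounded,

$$
\alpha\int W|u_N|^2\ge-C-\tfrac{g_N}4\big\||u_N|^2-\eta^2\big\|^2 .
$$

Together with (A.5), this bounds $A$ and every non-negative term in (A.4).

Along a subsequence, $A\to A_\infty$ and $u_N/\eta\to w$. On each disc, the latter convergence is weak in $H^1$ and strong in $L^4$. By lower semicontinuity, $w$ is admissible in (5). The term containing $W$ converges, because $|u_N|^2-\eta^2$ is bounded in $L^2$ and $W$ decays.

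Now split the plane at a radius $r_1$. The angular momentum inside converges to

$$
n\lambda_{r_1}=n\,{\rm Im}\int_{r<r_1}\bar w\,\partial_\varphi w .
$$

For the non-negative terms inside, we use lower semicontinuity. Of those outside, we keep only $B\int|\partial_\varphi u_N|^2$. By (A.1), its lower limit is at least $B|A_\infty-n\lambda_{r_1}|$. Sending $r_1\to\infty$ gives

$$
\liminf\,(\min\mathcal E_L-E^0)\ge nG[w]+BJ^2+B|a|,\qquad J=L-A_\infty,\quad a=A_\infty-n\lambda[w].
\tag{A.6}
$$

This argument applies to any subsequence. Equations (A.5) and (A.6) therefore show that the energy converges and that $(w,J,a)$ is a minimizer.

At $L=0$ the limit is $nG_0$, because $G[|w|]\le G[w]$ and $\lambda[|w|]=0$. This proves Eq. (6), and it also shows that $G_0$ is attained.

## B Critical angular momentum

### B.1 The bound on $J$ and the gap

At fixed $J+a$, the minimum of $BJ^2+B|a|$ has $|J|\le1/2$. It has $a\ne0$ only if $J={\rm sgn}(a)/2$.

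The kinetic energy of the flow is

$$
T[w]=G[w]-G[|w|]=\int_{w\neq0}\frac{\frac12|{\rm Im}\,\bar w\nabla w|^2+B({\rm Im}\,\bar w\,\partial_\varphi w)^2}{|w|^2}\ge0 .
$$

If $\Delta(L)=0$, a minimizer has $J=a=0$ and $T[w]=0$. The current then vanishes, so $\lambda[w]=0$ and $L=0$. This completes the proof of Result 1.

### B.2 Small angular momenta

Let $w_*\ge0$ minimize $G$. It solves

$$
\big[-\tfrac12\nabla^2-B\partial_\varphi^2+\alpha W+\mu(w_*^2-1)\big]w_*=0,
$$

and it is positive by the maximum principle. Since $\alpha W$ is not radial, neither is $w_*$. The functional $\rho\mapsto G[\sqrt\rho]$ is the sum of a convex part and $\frac\mu2\|1-\rho\|^2$. Hence

$$
G[w]-G_0\ge T[w]+\tfrac\mu2\big\||w|^2-w_*^2\big\|^2 .
\tag{B.1}
$$

For a real, smooth, compactly supported function $S$, define

$$
p[w]=\int|w|^2\partial_\varphi S,\qquad q[w]=\int|w|^2\big[\tfrac12|\nabla S|^2+B(\partial_\varphi S)^2\big].
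$$

As $w_*$ is not radial, we can fix $S$ so that $p[w_*]=1$. Put $q_*=q[w_*]$.

The substitution $w\to we^{itS}$ adds $tp[w]$ to $\lambda$. It adds $t\ell[w]+t^2q[w]$ to both $G$ and $T$, where $\ell[w]$ is linear in the current and vanishes for real $w$. Using $w_*e^{itS}$ and $a=0$ in Eq. (6), we get

$$
\Delta(L)\le\min_t\big[nq_*t^2+B(L-nt)^2\big]=\frac{L^2}{1/B+n/q_*}.
\tag{B.2}
$$

Suppose now that a minimizer has $|J|=1/2$. Stationarity under $w\to we^{itS}$, $J\to J-ntp[w]$ gives $\ell[w]=2BJp[w]$. Since $T[we^{itS}]\ge0$ for all $t$,

$$
4\,T[w]\,q[w]\ge\ell[w]^2=B^2p[w]^2 .
$$

Choose $\delta>0$ such that $\||w|^2-w_*^2\|\le\delta$ implies $p[w]\ge1/2$ and $q[w]\le2q_*$. Whether or not this condition holds for $w$, Eq. (B.1) gives

$$
G[w]-G_0\ge c:=\min\Big(\frac{\mu\delta^2}2,\frac{B^2}{32q_*}\Big).
$$

Thus $\Delta(L)\ge B/4+nc$. By (B.2) and the Cauchy-Schwarz inequality,

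$$
L^2\ge\Big(\frac B4+nc\Big)\Big(\frac1B+\frac n{q_*}\Big)\ge\Big(\frac12+c_1n\Big)^2,\qquad c_1=\sqrt{c/q_*}.
\tag{B.3}
$$

For $|L|<\frac12+c_1n$, every minimizer therefore has $|J|<1/2$ and $a=0$.

### B.3 Large angular momenta

We have

$$
K[w]=\int\Big[\tfrac12|\nabla w|^2+\alpha W|w|^2+\tfrac\mu2(1-|w|^2)^2\Big]+B\sum_mm(m-1)\|w_m\|^2 .
$$

This is bounded below, because $\alpha\int W|w|^2\ge-C-\frac\mu4\|1-|w|^2\|^2$. We claim that

$$
K[w]\le G_0+1\quad\Longrightarrow\quad\lambda[w]\le c_2
\tag{B.4}
$$

for some constant $c_2$.

The hypothesis bounds $\|\nabla w\|$, $\|1-|w|^2\|$ and $\sum_m m(m-1)\|w_m\|^2$. It therefore remains only to bound $\|w_1\|$.

The function $w-w_0-w_1$ is bounded in $H^1$, so (A.2) bounds $\|1-|w_0+w_1|^2\|$. Put $y(r)=|w_1|$. The angular mean of $(1-|w_0+w_1|^2)^2$ is

$$
(1-|w_0|^2-y^2)^2+2|w_0|^2y^2\ge\tfrac12y^2(1-y)^2 .
$$

Indeed, the minimum of the left side over $|w_0|$ is $2y^2-3y^4$ for $y^2\le1/2$, and $(1-y^2)^2$ otherwise.

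Both $\int y^2(1-y)^2r\,dr$ and $\int(y')^2r\,dr$ are thus bounded. As in the Modica-Mortola estimate for a domain wall [14], the Cauchy-Schwarz inequality gives

$$
\int_r^\infty y\,|1-y|\,|y'|\,dr'\le\frac Cr .
$$

Since $w_1\in H^1$, the function $y$ tends to zero at infinity. If $y(r)\ge1/2$, the left side is therefore at least $1/12$. So $y<1/2$ for $r>12C$, and in that region $y^2\le4y^2(1-y)^2$. Inside this radius, $\int|w|^2$ is controlled by $\|1-|w|^2\|$. This proves (B.4).

The constraint in Eq. (6) implies the identity

$$
nG[w]+BJ^2+B|a|=nK[w]+B\big(L-\tfrac14\big)+B\big(J-\tfrac12\big)^2+B(|a|-a).
\tag{B.5}
$$

Hence $\Delta(L)$ is never below the line (8), with $K_0=\inf K\le G_0$.

For $L\ge\frac12+c_2n$, take a minimizing sequence for $K$ and set $J=1/2$. By (B.4), we have $a\ge0$ along the tail of the sequence. So $\Delta(L)$ lies on the line. As the minimum in (6) is attained, so is $K_0$.

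By (B.5), $\Delta(L)$ lies on the line precisely when some minimizer of $K$ has $\frac12+n\lambda[w]\le L$. In that case, every minimizer of (6) has $J=1/2$ and $K[w]=K_0$, so $a\ge L-\frac12-c_2n$.

These values of $L$ form a half-line. It is closed because $\Delta$ is Lipschitz continuous, as one sees by varying $a$. By (B.3), it does not meet the interval $|L|<\frac12+c_1n$. Its endpoint is therefore given by Eq. (7), with $c_1\le\lambda_*\le c_2$. This proves Result 2.

## C Dense-gas limit

Put $\gamma=\sqrt n\,\alpha$. For functions $h$ of zero angular mean and $|\Omega|\le B$, define

$$
\mathcal Q_\Omega[h]=\int\Big[\tfrac12|\nabla h|^2+2\mu({\rm Re}\,h)^2+2\gamma W\,{\rm Re}\,h\Big]+\sum_m(Bm^2-\Omega m)\|h_m\|^2 .
$$

The quadratic part is non-negative, so every stationary point is a minimizer. The Euler-Lagrange equations close on the ansatz $h=h_{\rm r}(r)\cos\varphi+ih_{\rm i}(r)\sin\varphi$. A Hankel transformation then gives

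$$
\mathcal Q_\Omega=\pi\int_0^\infty\Big[(\epsilon_k+2\mu)\tilde h_{\rm r}^2+\epsilon_k\tilde h_{\rm i}^2-2\Omega\tilde h_{\rm r}\tilde h_{\rm i}+2\gamma\tilde R\,\tilde h_{\rm r}\Big]k\,dk .
$$

The minimizer $h^\Omega$ has

$$
\tilde h_{\rm r}=-\frac{\gamma\epsilon_k\tilde R}{\epsilon_k(\epsilon_k+2\mu)-\Omega^2},\qquad \tilde h_{\rm i}=\frac{\Omega}{\epsilon_k}\tilde h_{\rm r}.
$$

Substitution yields

$$
\mathcal Q_\Omega[h^\Omega]=-P(\Omega),\qquad \lambda[h^\Omega]=2\pi\int_0^\infty\tilde h_{\rm r}\tilde h_{\rm i}\,k\,dk=P'(\Omega).
\tag{C.1}
$$

*Lower bound.* Fix $|J'|<1/2$ and set $\Omega=2BJ'$. We have $BJ^2\ge\Omega J-BJ'^2$ and $B|a|\ge\Omega a$. Therefore

$$
\Delta(L)+nG_0\ge\Omega L-BJ'^2+\inf_w n(G-\Omega\lambda)[w].
\tag{C.2}
$$

Write $h=\sqrt n\,(w-w_0)$ and $\sigma=\sqrt n\,(|w|^2-1)$. Since $\int W=0$,

$$
n(G-\Omega\lambda)=\int\Big[\tfrac n2|\nabla w|^2+\gamma W\sigma+\tfrac\mu2\sigma^2\Big]+\sum_m(Bm^2-\Omega m)\|h_m\|^2 .
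$$

This vanishes at $w=1$. For near-minimizers, $\sigma$ and $\sqrt n\,\nabla w$ are thus bounded in $L^2$. Also, $h$ is bounded in $H^1$, because $|\Omega|<B$.

Pass to a subsequence and adjust the constant phase of $w$. Then $w_0\to1$ locally in $L^2$, and $h$ converges weakly to some $h_\infty$. The non-radial part of $\sigma$ equals that of $2{\rm Re}(\bar w_0h)+|h|^2/\sqrt n$, so it converges weakly to $2{\rm Re}\,h_\infty$. Only this part couples to $W$.

Dropping the radial contributions to $\|\sigma\|^2$ and $\|\nabla w\|^2$ and using lower semicontinuity, we find

$$
\liminf_{n\to\infty}\,\inf_w n(G-\Omega\lambda)\ge\mathcal Q_\Omega[h_\infty]\ge-P(\Omega).
$$

We insert this in (C.2) and take the supremum over $J'$. By continuity, the endpoints $J'=\pm1/2$ may be included.

*Upper bound.* Let $J$ be the maximizer in Eq. (10), and set $\Omega=2BJ$. Take $w=1+h^\Omega/\sqrt n$ and $a=L-J-P'(\Omega)$.

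By optimality of $J$, either $a=0$, or $|J|=1/2$ and $a$ has the sign of $J$. In both cases $B|a|=\Omega a$. By (C.1),

$$
nG[w]+BJ^2+B|a|\to2BJL-BJ^2-P(2BJ).
$$

The two bounds agree. At $L=0$ they give $nG_0\to-P(0)$, and Eq. (10) follows.

## D Bounds on the exact rotational energies

We work in the laboratory frame. The normalized ground state $\Psi$ of $H$ is positive and unique, also when Bose symmetry is not imposed. It is therefore symmetric and has $L=0$. It is smooth and decays rapidly with its derivatives, which justifies the integrations by parts below.

Brackets denote expectation values in $\Psi$, and $E_0=E(0)$. We use the standard identity [15]

$$
\langle F\Psi,(H-E_0)F\Psi\rangle=\Big\langle B|\partial_\theta F|^2+\tfrac12\sum_j|\nabla_jF|^2\Big\rangle .
\tag{D.1}
$$

A normalized state $F\Psi$ has $J={\rm Im}\langle\bar F\partial_\theta F\rangle$. The Cauchy-Schwarz inequality and (D.1) then give the bound $BJ^2\le\Delta E_L$ of Result 4.

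### D.1 Local density and kinetic energy

Add one particle to the ground state of $N-1$ bosons in the same trap, using a Gaussian orbital of width $1/\omega$. Its kinetic, trap and rotor energies are bounded. Its interaction energy is at most $CN\omega^2\le C$. Hence $E_0$ exceeds the $(N-1)$-boson ground-state energy by at most $C$. On the unsymmetrized space, this gives

$$
H-E_0\ge-\tfrac12\nabla_1^2+\sum_{j>1}v(\mathbf x_1-\mathbf x_j)-C .
$$

Apply this inequality to $F\Psi$ with $F=e^{-|\mathbf x_1-\mathbf y|/2}$, where $\mathbf y$ is any point. Equation (D.1) and $|\nabla_1F|=F/2$ yield

$$
\|F\nabla_1\Psi\|^2+\Big\langle F^2\sum_{j>1}v(\mathbf x_1-\mathbf x_j)\Big\rangle\le C\langle F^2\rangle .
\tag{D.2}
$$

Tile the plane with equal squares $Q$, so small that $v\ge v(0)/2$ for any two points in the same square. Let $N_Q$ count the bosons in $Q$, and put $\tau_Q=\sum_j\int_{\mathbf x_j\in Q}|\nabla_j\Psi|^2$. Summing (D.2) over the particles gives

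$$
\sum_Qe^{-{\rm dist}(\mathbf y,Q)}\big[\tau_Q+\langle N_Q^2\rangle\big]\le C\sum_Qe^{-{\rm dist}(\mathbf y,Q)}\langle N_Q\rangle .
$$

We use $CN_Q\le(N_Q^2+C^2)/2$ and absorb the first term on the left. Since $\mathbf y$ is arbitrary,

$$
\tau_Q+\langle N_Q^2\rangle\le C\qquad\text{for every }Q .
\tag{D.3}
$$

### D.2 Arbitrary angular momentum

We first show that the distribution of the center of mass has at least Gaussian tails. The argument compares $\Psi$ with its translates through their relative entropy, a device familiar from the Mermin-Wagner problem [16].

For any function $f$ of the configuration, let $f_t$ be obtained by replacing each $\mathbf x_j$ with $\mathbf x_j+t\mathbf e_1$. The excess energy $\delta E(t)=\langle\Psi_t,(H-E_0)\Psi_t\rangle$ vanishes at $t=0$, together with its first derivative. Only the trap and the rotor potential contribute to its second derivative. By (D.3), that derivative is at most $N\omega^2+C$ for all $t$. Thus

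$$
\delta E(t)\le\tfrac12N\omega_*^2t^2,\qquad\omega_*^2:=\omega^2+C/N\le C'\omega^2 .
$$

Let $s=\sum_j\mathbf e_1\cdot\nabla_j\ln\Psi^2$, so that $\langle s\rangle=0$. Use (D.1) with $F=\Psi_{-t}/\Psi$, apply the Cauchy-Schwarz inequality to the sum over $j$, and shift the integration variables. This gives

$$
\langle(s_t-s)^2\rangle\le8N\,\delta E(-t)\le4N^2\omega_*^2t^2 .
$$

For $t>0$, the relative entropy therefore satisfies

$$
\mathcal S(t)=\Big\langle\ln\frac{\Psi^2}{\Psi_t^2}\Big\rangle=-\int_0^t\langle s_{t'}-s\rangle\,dt'\le N\omega_*t^2 .
\tag{D.4}
$$

Let $X=N^{-1}\sum_j\mathbf e_1\cdot\mathbf x_j$, and let $p_t$ be the probability of $X\ge t$ in the state $\Psi$. The event $X\ge0$ has probability $1/2$ in $\Psi$, by rotational symmetry, and probability $p_t$ in $\Psi_t$. Relative entropy decreases under coarse graining, so

$$
\mathcal S(t)\ge\tfrac12\ln\frac1{2p_t}+\tfrac12\ln\frac1{2(1-p_t)}\ge\tfrac12\ln\frac1{4p_t}.
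$$

With (D.4), the probability of $|X|\ge t$ is thus at least $\frac12e^{-2N\omega_*t^2}$.

Put $Z=\sum_jr_je^{i\varphi_j}$ and $b_L=\langle|Z|^{2L}\rangle$. We have $|Z|\ge N|X|$. For $L\ge1$, the choice $t^2=L/(2N\omega_*)$ gives

$$
b_L\ge\frac12\Big(\frac{NL}{2e\,\omega_*}\Big)^L .
$$

The trial state $Z^L\Psi$ is symmetric and has angular momentum $L$. Hölder's inequality gives $b_{L-1}\le b_L^{1-1/L}$. By (D.1),

$$
\Delta E_L\le NL^2\,\frac{b_{L-1}}{b_L}\le NL^2\,b_L^{-1/L}\le4e\,\omega_*L .
\tag{D.5}
$$

This is the first bound in Eq. (14).

### D.3 The constant for $L=1$

We combine a sum-rule estimate [11] with a displacement that leaves the neighborhood of the rotor at rest. In 2D, a logarithmic interpolation makes the resulting strain energy small, as in Ref. [16]. By (D.5), it suffices to consider large $N$.

Let $\kappa(r)=\chi(\ln r/\ln N)$, where the smooth function $\chi$ rises from 0 to 1 on $[1/8,1/4]$. The derivatives of $\kappa$ are supported in $N^{1/8}\le r\le N^{1/4}$, where $|\nabla\kappa|+|\nabla\nabla\kappa|\le C/(r\ln N)$. Using also (D.3), we have

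$$
\sum_Q\sup_Q\big(|\nabla\kappa|^2+|\nabla\nabla\kappa|^2\big)\le\frac C{\ln N},\qquad
\Big\langle\sum_j\kappa(r_j)\Big\rangle\ge N-C\sqrt N .
\tag{D.6}
$$

For a real vector field $\boldsymbol\xi$, define

$$
d^{\,j}_{\boldsymbol\xi}=\boldsymbol\xi(\mathbf x_j)\cdot\nabla_j+\tfrac12\,{\rm div}\,\boldsymbol\xi(\mathbf x_j),\qquad D_{\boldsymbol\xi}=\sum_jd^{\,j}_{\boldsymbol\xi}.
$$

The states $Z\Psi$ and $\Phi=(D_{\kappa\mathbf e_1}+iD_{\kappa\mathbf e_2})\Psi$ both have $L=1$. Integration by parts gives $\langle Z\Psi,\Phi\rangle=-\langle\sum_j\kappa(r_j)\rangle$.

The quadratic form of $H-E_0$ equals $N$ on $Z\Psi$. On $\Phi$ it equals $M_1+M_2$, where $M_l$ is its value on the real function $D_{\kappa\mathbf e_l}\Psi$. Hence $\|Z\Psi\|^2\le N/\Delta E_1$ and $\|\Phi\|^2\le(M_1+M_2)/\Delta E_1$. The Cauchy-Schwarz inequality gives

$$
(\Delta E_1)^2\le\frac{N(M_1+M_2)}{\langle\sum_j\kappa(r_j)\rangle^2}.
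\tag{D.7}
$$

For $\boldsymbol\xi=\kappa\mathbf e_l$, we can write

$$
2M_l=\big\langle[D_{\boldsymbol\xi},[D_{\boldsymbol\xi},H]]-[D_{(\boldsymbol\xi\cdot\nabla)\boldsymbol\xi},H]\big\rangle ,
$$

because the last commutator has zero expectation in an eigenstate. We evaluate this with the rule $[d_{\boldsymbol\xi},d_{\boldsymbol\xi'}]=d_{(\boldsymbol\xi\cdot\nabla)\boldsymbol\xi'-(\boldsymbol\xi'\cdot\nabla)\boldsymbol\xi}$. The result is

$$
\begin{aligned}
2M_l={}&\Big\langle\sum_j\kappa(r_j)^2\big[\omega^2+\alpha\,\partial_{j,l}^2W(r_j,\varphi_j-\theta)\big]\Big\rangle\\
&+\Big\langle\sum_{i<j}[\kappa(r_i)-\kappa(r_j)]^2\,(\partial_l^2v)(\mathbf x_i-\mathbf x_j)\Big\rangle\\
&+\sum_{j}\sum_{k=1}^2\Big[\|d^{\,j}_{\partial_k\boldsymbol\xi}\Psi\|^2+2\big\langle\partial_{j,k}\Psi,\,d^{\,j}_{(\partial_k\boldsymbol\xi\cdot\nabla)\boldsymbol\xi}\Psi\big\rangle\Big],
\end{aligned}
\tag{D.8}
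$$

where $\partial_{j,k}$ is the $k$-th Cartesian component of $\nabla_j$. We estimate the three lines in turn.

In the first line, the trap contributes at most $N\omega^2$. The rotor term decays faster than any power of $N$, by (D.3) and because $\kappa=0$ for $r<N^{1/8}$.

In the second line, we use $\langle N_QN_{Q'}\rangle\le C$. For a lattice vector $\mathbf m$, connect $Q$ to $Q+\mathbf m$ by a chain of neighboring squares. The Cauchy-Schwarz inequality along the chain and (D.6) give

$$
\sum_Q\ \sup_{\mathbf x\in Q,\ \mathbf y\in Q+\mathbf m}|\kappa(\mathbf x)-\kappa(\mathbf y)|^2\le\frac{C(1+|\mathbf m|)^2}{\ln N}.
$$

The decay of $\partial_l^2v$ makes the sum over $\mathbf m$ converge, so this line is $O(1/\ln N)$.

The third line is at most

$$
C\sum_j\int\big(|\nabla\kappa|^2+|\nabla\nabla\kappa|^2\big)(\mathbf x_j)\,\big(|\nabla_j\Psi|^2+\Psi^2\big).
$$

This is $O(1/\ln N)$ by (D.3) and (D.6).

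Altogether, $M_1+M_2\le N\omega^2+C/\ln N$. Since $N\omega^2$ is fixed, Eqs. (D.6) and (D.7) give the second bound in Eq. (14).

## E Bounds on the exact rotational constant

The lowest eigenvalue of $H_{L=0}$ is simple and isolated. Second-order perturbation theory in $L$ gives

$$
B_{\rm eff}=B-4B^2\big\langle\hat A\Psi,(H_{L=0}-E_0)^{-1}\hat A\Psi\big\rangle .
$$

We express the last term variationally, writing the first-order wave function as $i\Theta\Psi$ with $\Theta$ real. By (D.1),

$$
B_{\rm eff}=\inf_\Theta\Big\langle B(1+\partial_\theta\Theta)^2+\tfrac12\sum_j|\nabla_j\Theta|^2\Big\rangle .
\tag{E.1}
$$

Here $\Theta$ runs over smooth, symmetric, compactly supported functions of the co-rotating coordinates. For such functions, $\partial_\theta=-\sum_j\partial_{\varphi_j}$. Equation (E.1) and the first estimate below parallel Leggett's bounds on the superfluid fraction [17].

The choice $\Theta=0$ gives $B_{\rm eff}\le B$. The trial states $e^{iL(\theta+\Theta)}\Psi$ give $\Delta E_L\le B_{\rm eff}L^2$.

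For the lower bound, let $\Psi_{\min}$ be the minimum of $\Psi$ over $\theta$ at fixed boson positions in the laboratory frame. Periodicity implies $\int_0^{2\pi}(1+\partial_\theta\Theta)^2d\theta\ge2\pi$. Hence

$$
B_{\rm eff}\ge B\,\|\Psi_{\min}\|^2 ,
\tag{E.2}
$$

where the norm includes the integration over $\theta$.

Define $U_*=\sum_j\max_\varphi|\alpha W(r_j,\varphi)|$ and $H_+=-B\partial_\theta^2+H_{\rm bos}+U_*$. The difference $H_+-H$ is a multiplication operator with values between $0$ and $2U_*$. The Feynman-Kac formula therefore gives the pointwise bound

$$
\Psi=e^{-(H-E_0)/B}\Psi\ \ge\ e^{-(H_+-E_0)/B}\Psi=:\Psi_+ .
$$

In $H_+$ the rotor is decoupled from the bosons. Its heat kernel at time $1/B$ is proportional to $1+2\sum_{m\ge1}e^{-m^2}\cos m(\theta-\theta')$. Since $2\sum_{m\ge1}e^{-m^2}<7/9$, the minimum of this kernel exceeds one eighth of its maximum. The same holds for $\Psi_+$ as a function of $\theta$, so $\Psi_{\min}\ge\Psi_+/8$ everywhere.

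Finally, Jensen's inequality gives

$$
\|\Psi_+\|\ge\langle\Psi,\Psi_+\rangle\ge e^{-\langle H_+-H\rangle/B}\ge e^{-2\langle U_*\rangle/B}.
$$

Inserting these estimates in (E.2), we obtain $B_{\rm eff}\ge(B/64)\,e^{-4\langle U_*\rangle/B}$. By (D.3), $\langle U_*\rangle\le C$. This proves Result 5.
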